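\documentclass{amsproc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Top}{\mathcal{T}\mathrm{op}}
\newcommand{\Ch}{\mathcal{C}\mathrm{h}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{Projection spaces and the separation of two letters}
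\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projection space is a family of spaces, such as the configuration spaces of a fixed space, in which a point indexed by a tensor product can be restricted to each factor. A theorem of Knudsen expresses the rational homology of such a family as the homology of a twisted Lie algebra. We give a short, self-contained proof. Its core is the observation that, once two letters are singled out, the multilinear Chevalley--Eilenberg complex of a free Lie algebra is the cone of an isomorphism. The proof uses no enveloping algebras, no Poincar\'e--Birkhoff--Witt theorem, and no polynomial forms, and it needs no freeness hypothesis on the background category. We also correct two points in the original formulation.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of particles can be divided into two smaller configurations, and repeated divisions can be carried out in any order. The homology of a family of configuration spaces is therefore a cocommutative coalgebra, and one expects to find a Lie algebra behind it. The aim of this note is to produce that Lie algebra and compute its homology with as little machinery as possible.

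\subsection{Context and motivation}
Many results identify the homology of configuration spaces with Lie algebra homology; see \cite{Petersen} and the survey \cite{Survey}. Knudsen's theorem \cite[Thm.~1.2]{Knudsen} does so for any family with suitable projections. Its proof has two substantial ingredients.

The first is the quasi-isomorphism $K\to\CE(\Q(K))$ of Koszul duality \cite{Quillen,FHT}, which rests on the homology of free Lie algebras. In \cite[Lem.~5.17]{Knudsen}, this homology is computed as $\mathrm{Tor}$ over the enveloping algebra. The comparison with $\mathrm{Tor}$ depends in turn on the Poincar\'e--Birkhoff--Witt theorem and the exactness of the Koszul complex, as spelled out in \cite[\S6]{Fresse}. One can appeal instead to the homology of partition posets or to a general criterion for Koszul operads \cite{Fresse,Hoffbeck}. We replace these inputs by one application of the Jacobi identity and a count of dimensions (Lemma \ref{lem:separation}).

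The second ingredient is a strictly symmetric substitute for singular chains, modeled on Sullivan's polynomial forms. We do without it. In each simplicial degree, the singular simplices already span a strictly cocommutative coalgebra. We pass to Lie algebras degree by degree and only then totalize. This last step uses the shuffle map, which is symmetric.

The closest antecedent of our calculation is due to Getzler \cite{Getzler}. Up to regrading, our complex $P(n)$ is the homology of the space of $n$ distinct points in the plane, equipped with the operator induced by rotation, and he shows that this operator is exact. Given Arnold's presentation of the cohomology ring, multiplication by the class $\omega_{12}$ contracts the dual complex \cite[\S3.1]{OrlikTerao}. We borrow the idea of singling out two letters from this argument, but we need none of these identifications. The count of multilinear Lie monomials is classical \cite{Reutenauer}. The twisting map $\tau$ and the use of shuffles to totalize Lie algebras and symmetric powers come from Quillen \cite[App.~B, \S I.4]{Quillen}. For degreewise Chevalley--Eilenberg complexes, see also \cite{BHK}.

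\subsection{Framework and results}
Throughout, $\C$ is a sparse weighted symmetric monoidal category with unit $\one$, and $\PR(\C)$ is its projection category. These notions, from \cite{Knudsen}, are recalled in Sections \ref{section:twisted} and \ref{section:projection}.

\begin{definition}\label{def:reduced}
A \emph{projection space} is a presheaf of spaces $X$ on $\PR(\C)$. It is \emph{reduced} if $X(C)$ and $\Hom_\C(\one,C)$ have the same cardinality whenever $C$ has weight zero.
\end{definition}

If every object of weight zero is isomorphic to $\one$, then, by Lemma \ref{lem:unit}, this is Knudsen's condition that $X(\one)$ be a point. This is the case for finite sets, graphs, simplicial complexes, and collision structures (with the empty set carrying only its trivial structure).

The projections make $H_*(X;\QQ)$ a $\C$-twisted cocommutative coalgebra. A \emph{strict model} of $X$ is a reduced $\C$-twisted cocommutative differential graded coalgebra $K$, together with an isomorphism of coalgebras $H_*(K)\cong H_*(X;\QQ)$. We write $\Q$ for the Quillen complex, $X_\bullet$ for the singular set, and $|-|$ for totalization.

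\begin{theorem}\label{thm:main}
Let $X$ be a reduced projection space, and let $L(X)$ be either of the following twisted Lie algebras:
\begin{enumerate}
\item $\Q(K)$, where $K$ is any strict model of $X$;
\item $|\Q(\QQ[X_\bullet])|$.
\end{enumerate}
Then, canonically and as $\C$-twisted cocommutative coalgebras,
\[H_*(X;\QQ)\cong H_*^{\Lie}(L(X)).\]
Moreover, $X$ admits a strict model depending functorially on $X$.
\end{theorem}

Case (1) is Knudsen's theorem. He assumes that $\C$ is \emph{combinatorial}, which adds a freeness condition on certain actions of symmetric groups; we do not need it. Our formulation departs from the printed one in two further ways. Appendix \ref{section:appendix}, which plays no part in the proof, shows that a change is required in both places.

First, the model in \cite{Knudsen} is $A_*(X)$, where $A_*$ is a symmetric oplax monoidal replacement for singular chains on all spaces. No such functor exists (Proposition \ref{prop:no functor}). Case (2) and the last assertion of the theorem supply the missing construction.

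Second, \cite{Knudsen} imposes reducedness only at $\one$, but its proof uses reducedness at every object of weight zero. Without a condition at those objects, the conclusion is false for every choice of Lie algebra (Example \ref{example:weight zero}).

\subsection{Conventions}
We work over $\QQ$, with homological grading and the Koszul sign rule, and $[r]$ denotes suspension. Associators and unitors are omitted. Coalgebras are counital and cocommutative. We set $\Sym^k(V)=(V^{\otimes k})_{\Sigma_k}$; symmetrization identifies $\Sym(V)$ with the divided power coalgebra used in \cite{Knudsen}. We use freely the K\"unneth formula, the exactness of coinvariants for finite groups, and the detection of quasi-isomorphisms on the graded pieces of a filtration that is finite, or increasing, exhaustive, and bounded below. The only other theorem quoted in the proof is that of Eilenberg--Zilber, stated in Section \ref{section:totalization}.

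\section{Twisted complexes}\label{section:twisted}

This section describes the tensor category in which the theorem takes place.

\subsection{Sparsity and weights}
We begin with the standing hypotheses.

\begin{definition}
A symmetric monoidal category $\C$ is \emph{sparse} if, for each object $C$, the category $(\otimes\downarrow C)$ of triples $(A,B,A\otimes B\to C)$ has finitely many components, each with a terminal object. A \emph{weighting} assigns to each object an integer $w(C)\geq0$ in such a way that $w(A)+w(B)\leq w(A\otimes B)$, and $w(A)\leq w(B)$ if there is an arrow $A\to B$.
\end{definition}

\begin{lemma}\label{lem:unit}
There is at most one arrow $\one\to C$, and there is none if $w(C)>0$.
\end{lemma}
\begin{proof}
An arrow $f:\one\to C$ gives arrows $(C,\one,\id)\leftarrow(\one,\one,f)\to(\one,C,\id)$ in $(\otimes\downarrow C)$. Let $(A,B,m)$ be terminal in the component of the two outer objects, and let $(a,b_0)$ and $(a_0,b)$ be their arrows to it. These data do not depend on $f$. The arrows $a:C\to A$ and $b:C\to B$ give $2w(C)\leq w(A\otimes B)\leq w(C)$, so $w(C)=0$. Terminality gives $af=a_0$, so $f=m\circ(af\otimes b_0)=m\circ(a_0\otimes b_0)$.
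\end{proof}

\subsection{Convolution}
A \emph{twisted complex} is a functor $\C^\op\to\Ch_\QQ$. The tensor product $F\otimes G$ is the right Kan extension of $(A,B)\mapsto F(A)\otimes G(B)$ along the tensor product of $\C^\op$, the right-handed form of Day convolution \cite{Day}. Thus a map $E\to F\otimes G$ is a natural family of maps $E(A\otimes B)\to F(A)\otimes G(B)$, and
\begin{equation}\label{eq:day}
(F\otimes G)(C)=\bigoplus_{A\otimes B\to C}F(A)\otimes G(B),
\end{equation}
where the sum runs over one terminal object from each component of $(\otimes\downarrow C)$. The product of no factors is $U(C)=\QQ^{\Hom(\one,C)}$, and a map $E\to U$ is a map $E(\one)\to\QQ$.

Both of these Kan extensions are finite sums, so they commute with tensoring by a further complex. Since Kan extensions compose, every bracketing of $F_1\otimes\cdots\otimes F_n$, with or without copies of $U$, is the right Kan extension of $F_1(C_1)\otimes\cdots\otimes F_n(C_n)$ along the $n$-fold tensor product. The constraints of $\C$ and $\Ch_\QQ$ therefore induce a symmetric monoidal structure with unit $U$. \emph{Twisted} coalgebras and Lie algebras are taken with respect to this structure.

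By \eqref{eq:day}, the tensor product is exact, preserves direct sums, and obeys the K\"unneth formula. Each summand has $w(A)+w(B)\leq w(C)$. Hence, if $F$ vanishes in weight zero, then
\begin{equation}\label{eq:nilpotent}
F^{\otimes n}(C)=0\quad\text{for }n>w(C).
\end{equation}

A twisted coalgebra $K$ is \emph{reduced} if its counit $K\to U$ is an isomorphism in weight zero. Since $U$ vanishes in positive weight, we then have $K=U\oplus\overline K$, where the kernel $\overline K$ of the counit vanishes in weight zero.

\section{Free Lie algebras}\label{section:free}

In this section, we carry out the calculation on which the theorem depends.

\subsection{The multilinear complex}
Let $L$ be a differential graded Lie algebra. The formula $\{sa,sb\}=(-1)^{|a|}s[a,b]$ defines a graded symmetric operation of degree $-1$ on $L[1]$. The \emph{Chevalley--Eilenberg complex} $\CE(L)$ is the differential graded coalgebra $\Sym(L[1])$, whose comultiplication is the algebra map making $L[1]$ primitive. Its differential is $d+\partial$, where $d$ is the derivation induced by the differential of $L$, and
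\begin{equation}\label{eq:ce}
\partial(m_1\cdots m_k)=\sum_{i<j}\pm\{m_i,m_j\}\,m_1\cdots\widehat{m_i}\cdots\widehat{m_j}\cdots m_k.
\end{equation}
The sign is that of moving $m_i$ and $m_j$ to the front. The homology of $\CE(L)$ is $H_*^\Lie(L)$. Each term of \eqref{eq:ce} is a permutation followed by a bracket, so the definition applies equally to twisted Lie algebras.

Given a finite set $I$, consider the free graded Lie algebra on letters $x_i$ of degree $-1$, for $i\in I$. Write $\Lie(I)$ for the span of the monomials in which each letter occurs exactly once. For $I=\{1,\ldots,n\}$, the same condition defines a subcomplex
\[P(n)=\bigoplus_{\pi}\ \bigotimes_{B\in\pi}\Lie(B)[1]\]
of the Chevalley--Eilenberg complex, where $\pi$ runs over the partitions of $I$. It carries an action of $\Sigma_n$, and each term of its differential $\partial$ merges two blocks. Note that $P(0)=P(1)=\QQ$.

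\begin{proposition}\label{prop:acyclic}
The complex $P(n)$ is acyclic for $n\geq2$.
\end{proposition}

\subsection{Separating two letters}
The proposition follows from the fact that any two letters can be moved, in a unique way, to opposite sides of the outermost bracket.

\begin{lemma}\label{lem:separation}
If $1$ and $2$ are distinct elements of $I$, then the bracket is an isomorphism
\[\bigoplus_{\substack{I=A\sqcup B\\ 1\in A,\ 2\in B}}\Lie(A)\otimes\Lie(B)\longrightarrow\Lie(I).\]
\end{lemma}
\begin{proof}
We use induction on $n=|I|$, proving at the same time that $\dim\Lie(I)=(n-1)!$. The latter is clear for $n=1$.

Consider a monomial $[u,v]$. If $x_1$ and $x_2$ occur on opposite sides, it lies in the image. Otherwise, we may assume that both occur in $v$, and then, by induction, that $v=[a,b]$ with $x_1$ in $a$ and $x_2$ in $b$. Both terms on the right of the Jacobi identity
\[[u,[a,b]]=[[u,a],b]\pm[a,[u,b]]\]
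lie in the image, so the map is surjective.

By induction, its source has dimension $\sum_{k=0}^{n-2}\binom{n-2}{k}\,k!\,(n-2-k)!=(n-1)!$. Its target contains the $(n-1)!$ monomials $[\cdots[x_1,x_{i_2}],\ldots,x_{i_n}]$. These are linearly independent: when such a monomial is expanded into commutators in the tensor algebra, the only word beginning with $x_1$ is $x_1x_{i_2}\cdots x_{i_n}$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
Write $P(n)=P'\oplus P''$, where $P'$ collects the partitions in which $1$ and $2$ share a block and $P''$ collects the others. The component $\beta:P''\to P'$ of $\partial$ brackets the factor containing $x_1$ with the factor containing $x_2$. The summands mapping to a given summand of $P'$ correspond to the ways of splitting the shared block so as to separate $1$ from $2$. On their sum, up to a sign on each, $\beta$ is the map of Lemma \ref{lem:separation} tensored with the identity. Thus $\beta$ is bijective.

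If $z$ is a cycle with component $z'$ in $P'$, then $z-\partial\beta^{-1}(z')$ is a cycle lying in $P''$. It is therefore annihilated by $\beta$, and so it is zero.
\end{proof}

\section{Twisted Koszul duality}\label{section:duality}

We now substitute a coalgebra for the letters.

\subsection{The Quillen complex}
Let $K$ be a reduced twisted coalgebra. The \emph{Quillen complex} $\Q(K)$ is the free graded Lie algebra on $\overline K[-1]$, with the following differential. Let $\tau:K\to\overline K\subseteq\Q(K)[1]$ be the projection onto the generators, which has degree zero. For graded maps $f,g:K\to\Q(K)[1]$, set $\{f,g\}=\{-,-\}\circ(f\otimes g)\circ\Delta$. Then $d$ is the derivation specified on generators by
\begin{equation}\label{eq:mc}
D\tau=-\tfrac12\{\tau,\tau\},\qquad\text{where}\quad Df=d\circ f-(-1)^{|f|}f\circ d_K.
\end{equation}
Both sides vanish on $U$, because $\Q(K)$ vanishes in weight zero. The Jacobi identity gives $d^2\circ\tau=D^2\tau=-\frac12\{\{\tau,\tau\},\tau\}=0$, so $d^2=0$.

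\subsection{Duality}
The graded maps from $K$ to a twisted commutative algebra, such as $\Sym(\Q(K)[1])$, form a commutative algebra under convolution. We may therefore define
\[\eta=e^\tau=\sum_{k\geq0}\frac{\tau^k}{k!}:K\longrightarrow\CE(\Q(K)).\]
The sum is finite at each object by \eqref{eq:nilpotent}, and $\eta$ is natural in $K$.

\begin{theorem}\label{thm:duality}
The map $\eta$ is a quasi-isomorphism of twisted coalgebras.
\end{theorem}
\begin{proof}
Since $D$ is a derivation of the convolution product, $De^\tau=(D\tau)e^\tau$. By cocommutativity, all terms of \eqref{eq:ce} agree on $\tau^k$, so $\partial\circ\tau^k=\binom k2\{\tau,\tau\}\tau^{k-2}$. Thus \eqref{eq:mc} gives
\[(d+\partial)\circ\eta-\eta\circ d_K=\left(D\tau+\tfrac12\{\tau,\tau\}\right)e^\tau=0.\]
Let $\tau'$ and $\tau''$ be the composites of $\tau$ with the two inclusions of the symmetric algebra in its tensor square. Since $\tau$ takes primitive values,
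\[\Delta\circ\eta=e^{\tau'+\tau''}=e^{\tau'}e^{\tau''}=(\eta\otimes\eta)\circ\Delta.\]
The term $\tau^0$ is the counit of $K$. Hence $\eta$ is a map of twisted coalgebras.

Sorting products of Lie monomials by their total number of letters gives
\[\CE(\Q(K))=\bigoplus_{n\geq0}P(n)\otimes_{\Sigma_n}\overline K^{\otimes n}.\]
Here $\partial$ acts on $P(n)$, the part of $d$ coming from $d_K$ acts on $\overline K^{\otimes n}$, and the rest of $d$ raises $n$ by one. The summands with at least $n$ letters therefore form a subcomplex $F^n$, and $F^n/F^{n+1}$ is the complex $P(n)\otimes_{\Sigma_n}\overline K^{\otimes n}$. This quotient is acyclic for $n\geq2$ by Proposition \ref{prop:acyclic}. The filtration is finite at each object by \eqref{eq:nilpotent}, so $F^2$ is acyclic. It follows that the projection
\[\CE(\Q(K))\longrightarrow\CE(\Q(K))/F^2=U\oplus\overline K=K\]
is a quasi-isomorphism. Its composite with $\eta$ is the identity.
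\end{proof}

\section{Projection spaces}\label{section:projection}

It remains to extract a coalgebra from a projection space in each simplicial degree and to assemble the degrees.

\subsection{Coalgebras of simplices}
The category $\PR(\C)$ has the objects of $\C$. An arrow $A\to C$ is a class $[f]$ of arrows $f:A\otimes E\to C$, under the equivalence relation generated by $f\sim f\circ(A\otimes g)$ for $g:E'\to E$. The composite of $[f]$ with $[f':C\otimes E''\to C']$ is $[f'\circ(f\otimes E'')]$. Taking $E=\one$ defines a functor $\C\to\PR(\C)$.

Each factor $A$ of a tensor product maps to that product in $\PR(\C)$, by the class of the symmetry moving $A$ from the front to its place. We write $y\mapsto y|_A$ for restriction along this arrow.

\begin{lemma}\label{lem:coalgebra}
If $Y$ is a presheaf of sets on $\PR(\C)$, then $\QQ[Y]$ is a twisted coalgebra, naturally in $Y$. The comultiplication sends $y\in Y(A\otimes B)$ to $y|_A\otimes y|_B$, and the counit sends $y\in Y(\one)$ to $1$.
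\end{lemma}
\begin{proof}
Given $f:A\to A'$ and $g:B\to B'$ in $\C$, the composites $A\to A\otimes B\to A'\otimes B'$ and $A\to A'\to A'\otimes B'$ are $[f\otimes g]$ and $[f\otimes B']$. These classes are equal, and likewise for the second factor, so the comultiplication is natural in $A$ and $B$. The equivalence relation also allows us to permute complementary factors, so the restrictions are compatible with iteration and with the symmetry. Thus the comultiplication is cocommutative, and both of its iterates send $y\in Y(A\otimes B\otimes C)$ to $y|_A\otimes y|_B\otimes y|_C$. The counit axiom holds because $A\to A\otimes\one$ is the unitor.
\end{proof}

A projection space $X$ thus gives a simplicial twisted coalgebra $\QQ[X_\bullet]$. If $X$ is reduced, then so is each $\QQ[X_p]$: by Lemma \ref{lem:unit}, its counit at an object of weight zero is the identity of $\QQ$ or of $0$.

\subsection{Totalization}\label{section:totalization}
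For a simplicial twisted complex $V$, let $|V|$ be the direct sum total complex of its normalized chains. This functor commutes with sums, suspension, and coinvariants. Filtering by simplicial degree shows that it carries degreewise quasi-isomorphisms to quasi-isomorphisms.

The Eilenberg--Zilber theorem \cite{EM} (see also \cite[\S I.4]{Quillen}) states that the shuffle map
\[\nabla:|V|\otimes|W|\longrightarrow|V\otimes W|\]
is a natural chain homotopy equivalence, and that it is associative, symmetric, and unital. The maps and homotopies are given by universal formulas in faces and degeneracies, so the theorem applies to simplicial twisted complexes.

There are two formal consequences. First, $V\mapsto H_*|V|$ is strong symmetric monoidal, so it carries simplicial twisted coalgebras to twisted coalgebras. Since $\nabla$ induces the cross product, its value on $\QQ[X_\bullet]$ is $H_*(X;\QQ)$, with the comultiplication induced by the maps $X(A\otimes B)\to X(A)\times X(B)$. Second, if $L$ is a simplicial twisted Lie algebra, then $|L|$ is a twisted Lie algebra with bracket $|[-,-]|\circ\nabla$.

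\begin{lemma}\label{lem:shuffle}
For a simplicial twisted Lie algebra $L$, there is a natural quasi-isomorphism $\varphi:\CE(|L|)\to|\CE(L)|$ inducing a map of coalgebras on homology.
\end{lemma}
\begin{proof}
Set $M=L[1]$. The shuffle map makes $|\Sym(M)|$ a commutative algebra. Let $\varphi:\Sym(|M|)\to|\Sym(M)|$ be the algebra map extending the inclusion of $|M|$. On $\Sym^k$, it is obtained from the iterated shuffle map $|M|^{\otimes k}\to|M^{\otimes k}|$ by taking coinvariants, so it is a quasi-isomorphism when $\partial$ is omitted.

The iterated shuffle map commutes with permutations by symmetry. It commutes with bracketing the first two factors by associativity, naturality, and the definition of the bracket of $|L|$. Hence $\varphi$ commutes with $\partial$. Since $\partial$ lowers $k$, filtering by $k$ shows that $\varphi$ is a quasi-isomorphism.

Finally, $\varphi$ preserves counits, and
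\[|\Delta|\circ\varphi=\nabla\circ(\varphi\otimes\varphi)\circ\Delta.\]
Indeed, both sides are algebra maps into $|\Sym(M)\otimes\Sym(M)|$, and both restrict on $|M|$ to the sum of the two inclusions.
\end{proof}

\subsection{Proof of the main result}
The pieces now fit together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (1), Theorem \ref{thm:duality} gives $H_*(X;\QQ)\cong H_*(K)\cong H_*^\Lie(\Q(K))$. In case (2), consider the natural maps
\[|\QQ[X_\bullet]|\xrightarrow{\ |\eta|\ }|\CE(\Q(\QQ[X_\bullet]))|\xleftarrow{\ \varphi\ }\CE(L(X)).\]
Each induces an isomorphism of coalgebras on homology, the first by Theorem \ref{thm:duality} applied in every simplicial degree, and the second by Lemma \ref{lem:shuffle}. This gives the required isomorphism. It also exhibits the reduced twisted coalgebra $\CE(L(X))$ as a functorial strict model of $X$.
\end{proof}

\appendix

\section{The original formulation}\label{section:appendix}

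This appendix justifies the two changes described after Theorem \ref{thm:main}.

The first concerns the Sullivan chains $A_*$ of \cite[App.~A]{Knudsen}. There, $A_*(\Delta^0)=\QQ$, and $A_*(\Delta^1)$ is conilpotent, so it has only one grouplike element. The two vertices therefore induce the same map of coalgebras. As $A_*$ preserves colimits, it takes the same value on $\Delta^1$ and on the circle $\Delta^1/\partial\Delta^1$, contrary to \cite[Thm.~A.4]{Knudsen}. No other choice of functor avoids this problem. The reason is the familiar splitting of cocommutative coalgebras into local pieces (compare \cite{CLM}).

\begin{proposition}\label{prop:no functor}
No symmetric oplax monoidal functor $A:\Top\to\Ch_\QQ$ is connected to rational singular chains by a zigzag of natural quasi-isomorphisms.
\end{proposition}
\begin{proof}
Suppose that $A$ is such a functor, and extend scalars to $\mathbb{C}$. The diagonal makes $A(Y)$ a differential graded coalgebra, naturally in $Y$. Let $Y$ be path connected. The counit of the nonzero coalgebra $H_*(A(Y))$ is nonzero, so it identifies $H_0(A(Y))$ with $\mathbb{C}$. We claim that $A(Y)$ contains exactly one grouplike cycle.

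Every finite subset of $A(Y)$ lies in a finite dimensional graded subcoalgebra $E$ \cite[\S2.2]{Sweedler}. Replacing $E$ by $E+dE$, we may take it to be a subcomplex. Its dual $R$ is a finite product of local graded commutative algebras. The idempotents are cycles, since $de=2e\,de$ forces $de=0$. The grouplike cycles of $E$ are the maps $R\to\mathbb{C}$ of differential graded algebras.

If $E$ contains a cycle of counit $1$, then $1$ fails to be a boundary in some local factor of $R$. No boundary $dx$ in that factor is invertible, since otherwise $d(x(dx)^{-1})=1$. Its residue map is therefore a grouplike cycle. Any two grouplike cycles $g$ and $g'$ have the same counit, so $g-g'=du$ for some $u$. Choose $E$ to contain $g$ and $u$. If $g\neq g'$, some idempotent of $R$ is nonzero on $g-g'$, which is impossible because idempotents are cycles. This proves the claim.

Let $i_0,i_1:*\to[0,1]$ be the endpoints. The quotient $[0,1]\to S^1$ induces a map
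\[\mathrm{Cone}\big(A(i_0)-A(i_1)\big)\longrightarrow A(S^1)\]
that vanishes on $A(*)[1]$. It is a quasi-isomorphism, because the same is true for singular chains. By the claim, the grouplike cycle $g\in A(*)$ satisfies $A(i_0)g=A(i_1)g$, so its suspension is a cycle in the cone. This cycle is nonzero in homology, as $g$ is, and yet it maps to zero.
\end{proof}

This does not conflict with Theorem \ref{thm:main}, since the value of our strict model at $C$ depends on the projections as well as on the space $X(C)$.

The second change concerns weight zero. The proof in \cite[\S6.2]{Knudsen} invokes \cite[Thm.~5.15]{Knudsen}, whose hypothesis is that the counit is injective at every object of weight zero. The conclusion forces the counit to be surjective as well, since every Chevalley--Eilenberg complex receives a coalgebra map from $U$. Definition \ref{def:reduced} expresses these two conditions for $\QQ[X_\bullet]$. The condition at $\one$ alone is not enough.

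\begin{example}\label{example:weight zero}
Let $\C$ be the group $\mathbb{Z}/2$, viewed as a discrete symmetric monoidal category with the zero weighting. It is sparse, and it is vacuously combinatorial in the sense of \cite[Def.~5.1]{Knudsen}. Let $X$ be constant at a point, and set $H=H_*(X;\QQ)$. The component $H(0)\to H(1)\otimes H(1)$ of the comultiplication is an isomorphism, whereas $U(1)=0$. So there is no coalgebra map $U\to H$, and $H$ is not isomorphic as a coalgebra to the homology of any twisted Lie algebra.
\end{example}

\end{document}
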